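\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}{Remark}
\def\CC{\mathbb{C}}
\def\CCI{\overline{\mathbb{C}}}
\def\DD{\mathbb{D}}
\def\RL{\mathcal{R}_{L}}
\def\hh{\mathbf{h}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Elementary proofs of uniform perfectness and porosity\\
for fibered rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H.~Sumi proved that the fiberwise Julia sets of a fibered rational map of
degree at least two are uniformly perfect, with constants independent of
the fiber. We give a short proof of the whole theorem that uses no
potential theory. It rests on the theorems of Hurwitz and Montel and on
the maximum principle. The same argument gives Sumi's uniform perfectness
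theorem for rational semigroups, without the density of repelling fixed
points.

We also give a direct proof of his theorem that the fiberwise Julia sets
of a semi-hyperbolic fibered rational map are uniformly porous. Neither
proof needs any information on how the Julia set varies with the fiber.
\end{abstract}

\section{Introduction}

Random iteration, rational semigroups and polynomial skew products all
lead to compositions of rational maps that change from step to step.
Fibered rational maps, introduced by M.~Jonsson \cite{J} after O.~Sester's
work on fibered polynomials \cite{Se}, provide a common setting for them.

For a single rational map, uniform perfectness of the Julia set is due to
A.~Eremenko \cite{E}, A.~Hinkkanen \cite{H}, and R.~Ma\~n\'e and
L.~F.~da Rocha \cite{MR}. For explicit bounds see \cite{Su}, for
semigroups see \cite{HM} and \cite{St}, and for sequences of quadratic
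polynomials see \cite{Br}. H.~Sumi \cite{S2} proved it for all fibered
rational maps of degree at least two. Later work on non-autonomous
iteration quotes his theorem (see \cite{CSS}, which also shows that it
fails for unbounded sequences), and we know of no other proof in this
generality.

In this paper we give a simpler proof of that theorem
({\bf Theorem~\ref{up}}) and of its version for semigroups
({\bf Theorem~\ref{ups}}). The proof in \cite{S2} needs uniformly
separated points in each fiberwise Julia set. These are obtained from
potential theory, through measures that are supported exactly on the Julia
sets and vary continuously with the fiber. We replace all of this by one
observation. If a Julia set fitted into one or two tiny disks, then the
map would be almost totally ramified in each disk, and so would not expand
it. The next Julia set would fit into disks of the same size, and so on
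forever, which is impossible (Lemma~\ref{three}). After this, a single
statement about annuli (Proposition~\ref{ring}) handles the three kinds of
Julia set that are treated by separate arguments in \cite{S2}.

We also reprove the porosity theorem of \cite{S2} for semi-hyperbolic
fibered maps ({\bf Theorem~\ref{por}}). The original proof uses the fact
that the union of the fiberwise Julia sets is closed, which depends on the
analysis of non-constant limit functions in \cite{S1}. This serves to find
a hole of definite size \emph{close to} any given Julia point. We show
that a hole \emph{anywhere} in the fiber suffices. The other results of
\cite{S2} (on John domains, measure, rigidity and the open set condition)
are not treated here.

The results are stated in Sections~\ref{resf} and \ref{resr} and proved in
Sections~\ref{prf} and \ref{prr}. Section~\ref{dist} is needed only for
porosity. We assume only textbook results.

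\subsection{Results on fibered rational maps}\label{resf}

We begin by recalling the setting of \cite{J} and \cite{S2}.

\begin{df}
A {\bf $\CCI$-bundle} $(\pi,Y,X)$ is a continuous surjection
$\pi:Y\to X$ of compact metric spaces that is locally trivial, with fiber
$\CCI$ and M\"obius transition maps. A local trivialization gives a
continuous family of conformal maps $i_x:\CCI\to Y_x:=\pi^{-1}\{x\}$,
called a local parameterization. As in \cite{S2}, the distance on $Y_x$ is
assumed to be induced by a smooth positive $(1,1)$-form $\omega_x$ that
depends continuously on $x$.

A {\bf fibered rational map} over a continuous map $g:X\to X$ is a
continuous map $f:Y\to Y$ with $\pi\circ f=g\circ\pi$ whose restrictions
$f_x:Y_x\to Y_{g(x)}$ are non-constant rational maps. Put
$f_x^n=f^n|_{Y_x}$, and let $J_x$ be the set of points of $Y_x$ near which
$\{f_x^n\}_n$ is not equicontinuous. We write
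\[
\tilde J(f)=\overline{\bigcup_{x\in X}J_x},\qquad
\tilde F(f)=Y\setminus\tilde J(f),\qquad
\hat J_x=\tilde J(f)\cap Y_x .
\]
\end{df}

\begin{df}
An annulus (a doubly connected domain) $A\subset\CCI$ {\bf separates} a
closed set $E$ if $A\cap E=\emptyset$ and $E$ meets both components of
$\CCI\setminus A$. The set $E$ is {\bf $C$-uniformly perfect} if it has at
least two points and every annulus separating it has modulus less than
$C$. Here the modulus of $\{r<|z|<R\}$ is $\log(R/r)$.
\end{df}

The main result is Theorem 1.6 of \cite{S2}.

\begin{thm}({\bf Uniform perfectness})\label{up}
Let $f$ be a fibered rational map on a $\CCI$-bundle $(\pi,Y,X)$, with
$\deg f_x\ge2$ for all $x\in X$.
\begin{enumerate}
\item There are constants $C,C_1,C_2>0$ such that, for every $x\in X$, the
sets $J_x$ and $\hat J_x$ are $C$-uniformly perfect, $\diam J_x\ge C_1$,
and $\dim_H J_x\ge C_2$.
\item Assume also that $f(\tilde F(f))\subset\tilde F(f)$, as is the case
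when $g$ is open. If $z\in\hat J_x$ satisfies $f_x^n(z)=z$ and
$(f_x^n)'(z)=0$ for some $n\ge1$, then $z$ is an interior point of
$\hat J_x$ in $Y_x$.
\end{enumerate}
\end{thm}

The porosity theorem, Theorem 1.16 of \cite{S2}, requires two more
definitions.

\begin{df}({\bf Semi-hyperbolicity})\label{sh}
The map $f$ is {\bf semi-hyperbolic} if each point of $\tilde J(f)$ has a
neighborhood $\bigcup_{x\in O}i_x(B)$, with $O\subset X$ open and $B$ a
spherical disk, for which there is an integer $N$ with the following
property. Whenever $n\ge1$ and $g^n(x')=x\in O$, the map $f_{x'}^n$ has
degree at most $N$ on each component of $(f_{x'}^n)^{-1}(i_x(B))$.
\end{df}

\begin{df}({\bf Condition (C1)})
The map $f$ satisfies (C1) if there are balls $D_x\subset Y_x$ $(x\in X)$,
with radii bounded away from zero, such that the closure of
$\bigcup_{x\in X}\bigcup_{n\ge0}f_x^n(D_x)$ lies in $\tilde F(f)$, and
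$\diam f_x^n(D_x)\to0$ as $n\to\infty$ for each $x$.
\end{df}

\begin{thm}({\bf Porosity})\label{por}
Let $f$ be a semi-hyperbolic fibered rational map satisfying (C1). Then
there is $k\in(0,1)$ such that, for all $x\in X$, $y\in J_x$ and
$0<r\le\diam Y_x$, the ball of radius $r$ about $y$ in $Y_x$ contains a
ball of radius $kr$ disjoint from $J_x$. Moreover, there is $c<2$ such
that $\dim_H J_x\le\overline{\dim}_B J_x\le c$ for all $x\in X$.
\end{thm}

\subsection{Results on rational semigroups}\label{resr}

A rational semigroup $S$ is a semigroup of non-constant rational maps
under composition. Its Julia set $J(S)$ is the set of points near which
$S$ is not normal. The following is Theorem 1.21 of \cite{S2}.

\begin{thm}({\bf Uniform perfectness})\label{ups}
Let $G$ be the semigroup generated by a compact family $\Lambda$ of
rational maps of degree at least two. There is $C>0$ such that $J(S)$ is
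$C$-uniformly perfect for every subsemigroup $S$ of $G$. If a point of
$J(S)$ is a superattracting fixed point of an element of $S$, then it is
an interior point of $J(S)$.
\end{thm}

\subsection{Remarks}

\begin{rem}
Several ingredients are borrowed.
\begin{enumerate}
\item Following a short curve in the Fatou set, together with its small
side, is an idea from the case of a single map; see \cite{E} and
\cite{Su}. A common Lipschitz constant is used for semigroups in
\cite{St}. Lemma~\ref{three}, which lets us apply these ideas to
sequences, is a uniform version of the classical fact that exceptional
points are superattracting. For exceptional points of sequences, see
\cite{Si}.
\item Lemma~\ref{super} is essentially Theorem 4.1 of \cite{HM}. The
Cantor set construction for the lower bound on dimension is standard; see
\cite{JV}.
\item Pulling a hole back from a definite scale is the usual route to
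porosity (\cite{PR}, \cite{Y}, \cite{S2}). The lemmas of
Section~\ref{dist} are variants of lemmas in \cite{Ma}, \cite{CJY} and
\cite{S1}. Our change is to reach the hole along an arc.
\end{enumerate}
\end{rem}

\begin{rem}
The requirement $\diam f_x^n(D_x)\to0$ in (C1) is never used below.
Statements and numbering from \cite{S2} follow its arXiv version.
\end{rem}

\section{Tools and Proofs}

\subsection{Fundamental properties of sequences of rational maps}
\label{fund}

\noindent{\bf Notation:} $\DD$ is the unit disk, $d$ is the distance of
the spherical metric $2|dz|/(1+|z|^2)$, and $B(a,r)$ is the open spherical
ball. Thus $B(0,r)=\{|z|<\tan(r/2)\}$. By convexity,
\begin{equation}\label{tan}
\tan(tr/2)\le t\tan(r/2)\qquad(0<t\le1,\ 0<r<\pi).
\end{equation}

Fix $L\ge2$, and let $\hh=(h_1,h_2,\dots)$ be a sequence of non-constant
rational maps that are $L$-Lipschitz for $d$. For $0\le m\le n$ put
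$H_{m,n}=h_n\circ\dots\circ h_{m+1}$ (the identity if $m=n$) and
$H_n=H_{0,n}$. For a point $a$ we write $a_n=H_n(a)$. Let $J_m$ be the set
of points near which $\{H_{m,n}\}_{n\ge m}$ is not normal, and put
$J(\hh)=J_0$. So $J_m$ is the Julia set of the shifted sequence. Since the
maps are continuous, open and surjective,
\[
H_n^{-1}(J_n)=J_0,\qquad H_n(J_0)=J_n .
\]
Bounded families are normal and the rotation group is compact, so we have
the following criterion.
\begin{itemize}
\item[(N)] A family of holomorphic maps on an open set $U$ is normal if
each member sends $U$ into some ball of radius $1$.
\end{itemize}

A fibered rational map $f$ gives rise to such sequences. Cover $X$ by the
interiors of finitely many compact sets, each carrying a local
parameterization, and call the resulting maps $i_x$ \emph{charts}. By
compactness, the charts are uniformly bi-Lipschitz, and the maps
$i_{g(x)}^{-1}\circ f_x\circ i_x$ form a compact family of rational maps.
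These maps therefore have a common Lipschitz constant $L\ge2$. Choosing a
chart at each point of the orbit of $x$ turns $(f_x,f_{g(x)},\dots)$ into
a sequence $\hh$ as above, in which $J_n$ corresponds to $J_{g^n(x)}$.

\begin{lem}\label{fill}
Let $U$ be a Jordan domain with $\overline U\subset B(a,1/L)$. If
$H_m(\partial U)\subset B(a_m,1/L)$ for all $m\le n$, then
$H_n(\overline U)\subset B(a_n,1/L)$.
\end{lem}

\begin{proof}
By induction and the Lipschitz bound, $H_n(\overline U)\subset B(a_n,1)$.
Rotate so that $a_n=0$. Then $H_n$ has no pole in $\overline U$, and the
maximum principle applies.
\end{proof}

\subsection{Separated points and annuli}\label{sep}

Let $\RL$ be the set of $L$-Lipschitz rational maps of degree at least
two. It is compact, by the Arzel\`a--Ascoli theorem and the continuity of
the degree under uniform convergence.

\begin{lem}({\bf Three points})\label{three}
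There is $\delta=\delta(L)\in(0,1)$ such that, for every sequence $\hh$ in
$\RL$, the set $J(\hh)$ contains three points at mutual distances at least
$\delta$.
\end{lem}

\begin{proof}
First, there is $\epsilon\in(0,1)$ such that for all $h\in\RL$ and
$a\in\CCI$,
\begin{equation}\label{trap}
h^{-1}(h(a))\subset B(a,\epsilon)\ \Longrightarrow\
h(B(a,r))\subset B(h(a),r)\ \text{ for all }r\le\epsilon .
\end{equation}
Otherwise, take counterexamples $(h^{(j)},a^{(j)})$ for $\epsilon=1/j$,
and pass to a subsequence converging to $(h,a)$. The spherical norm of the
derivative of $h^{(j)}$ exceeds $1$ somewhere in $B(a^{(j)},1/j)$, so $a$
is not a critical point of $h$. As $\deg h\ge2$, there is $b\ne a$ with
$h(b)=h(a)$. By Hurwitz's theorem, $h^{(j)}$ takes the value
$h^{(j)}(a^{(j)})$ at points tending to $b$. This is a contradiction.

Put $\delta=\epsilon/(2L)$.

{\bf Claim 1:} If $a\in J_0$, then $J_0\not\subset B(a,\epsilon)$.

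Suppose $J_0\subset B(a,\epsilon)$. Since $h_1^{-1}(a_1)\subset J_0$,
(\ref{trap}) gives
$J_1\subset h_1(B(a,\epsilon))\subset B(a_1,\epsilon)$. Repeating this, we
get $H_n(B(a,\epsilon))\subset B(a_n,\epsilon)$ for all $n$. By (N), this
contradicts $a\in J_0$.

{\bf Claim 2:} If $a,b\in J_0$, then
$J_0\not\subset B(a,\delta)\cup B(b,\delta)$.

Suppose the inclusion holds. The images of the two balls under $h_1$ cover
$J_1$, and they lie in $B(a_1,\epsilon/2)$ and $B(b_1,\epsilon/2)$. By
Claim 1 for the shifted sequence, $d(a_1,b_1)>\epsilon/2$. So $a_1$ has no
preimage in $B(b,\delta)$, and hence $h_1^{-1}(a_1)\subset B(a,\delta)$.
By (\ref{trap}), $h_1(B(a,\delta))\subset B(a_1,\delta)$. The same holds
for $b$, so $J_1\subset B(a_1,\delta)\cup B(b_1,\delta)$. Repeating this,
we get $H_n(B(a,\delta))\subset B(a_n,\delta)$ for all $n$, again a
contradiction.

Finally, $J_0\ne\emptyset$: since $\deg H_n\to\infty$, no subsequence of
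$(H_n)$ converges uniformly on $\CCI$. Starting from any point of $J_0$,
the two claims provide a second and a third point.
\end{proof}

\begin{prop}({\bf Annuli of large modulus})\label{ring}
There is $C=C(L)>0$ with the following property. For every annulus $A$ of
modulus at least $C$, there are a compact set $K\subset A$ and an open set
$U$ containing a component of $\CCI\setminus A$ such that, if $\hh$ is any
sequence in $\RL$ with $J(\hh)\cap K=\emptyset$, then each $H_n(U)$ lies
in a ball of radius $1$. In particular, $J(\hh)\cap U=\emptyset$ for such
a sequence.
\end{prop}

\begin{proof}
Consider the holomorphic maps $F:\DD\to\CCI$ that omit some three points
at mutual distances at least $\delta$. Such triples are sent to
$0,1,\infty$ by a compact set of M\"obius maps, so these maps $F$ form a
normal family by Montel's theorem. Hence there is $\theta\in(0,1)$ such
that they all satisfy $F([-\theta,\theta])\subset B(F(0),1/L)$. Put
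$T=\pi/\theta$ and $C=2T+1$.

Let $\psi$ be a conformal map onto $A$ from a round annulus about $0$ that
contains $\{e^{-T}\le|z|\le e^T\}$. Let $K$ be the image of this closed
ring, $\gamma$ the image of the unit circle, and $a=\psi(1)$. We may
assume that some $\hh$ satisfies $J(\hh)\cap K=\emptyset$, for otherwise
$U=\CCI$ will do. For any such $\hh$, the map
$\zeta\mapsto H_n(\psi(e^{iT\zeta}))$ on $\DD$ omits $J_n$. By
Lemma~\ref{three} and the choice of $\theta$,
\[
H_n(\gamma)\subset B(a_n,1/L)\qquad\text{for all }n\ge0 .
\]
By the case $n=0$, the curve $\gamma$ bounds a Jordan domain $U$ with
$\overline U\subset B(a,1/L)$. This domain does not depend on $\hh$, and
it contains a component of $\CCI\setminus A$. Now apply Lemma~\ref{fill}
and (N).
\end{proof}

\begin{lem}\label{super}
Let $E$ be uniformly perfect, and let $h$ be a non-constant rational map
with $h(\CCI\setminus E)\subset\CCI\setminus E$. If $z\in E$ is a
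superattracting fixed point of $h$, then $z$ is an interior point of $E$.
\end{lem}

\begin{proof}
In a B\"ottcher coordinate, $h(\zeta)=\zeta^l$ with $l\ge2$ on a small
disk about $z$ that does not contain all of $E$. If $z$ is not an interior
point, then this disk contains a set
$\{r<|\zeta|<R,\ \alpha<\arg\zeta<\beta\}$ disjoint from $E$, with
$0<r<R$ and $\alpha<\beta$. For large $n$, its image under $h^n$ is the
whole annulus $\{r^{l^n}<|\zeta|<R^{l^n}\}$. These annuli separate $E$ and
their moduli tend to infinity, a contradiction.
\end{proof}

\subsection{Distortion lemmas}\label{dist}

This section is used only for Theorem~\ref{por}. The Schwarz lemma,
(\ref{tan}) and the inequality $\tan(r'/2)\le r'$ show that, for
holomorphic $F$ and $r,r',t\in(0,1]$,
\begin{equation}\label{schwarz}
F(B(z,r))\subset B(F(z),r')\ \Longrightarrow\
F(B(z,tr))\subset B(F(z),2tr').
\end{equation}

\begin{lem}\label{proper}
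Let $V$ be a domain, $F:V\to\DD$ a proper holomorphic map of degree at
most $N$, and $\varphi:V\to\DD$ a holomorphic map. If $E\subset V$ is
connected and $|F|\le t<1$ on $E$, then $\diam\varphi(E)\le4Nt^{1/N}$ in
the Euclidean metric.
\end{lem}

\begin{proof}
Let $l=\deg F$ and $z\in E$. Counting multiplicities, put
\[
P(w)=\prod_{F(\zeta)=w}(\varphi(z)-\varphi(\zeta)).
\]
This function is holomorphic on $\DD$, is bounded by $2^l$, and vanishes
at $F(z)$. By the Schwarz lemma, $|P(0)|\le2^lt$. So $\varphi(z)$ is
within $2t^{1/N}$ of a point of $\varphi(F^{-1}(0))$. Thus the connected
set $\varphi(E)$ is covered by at most $N$ closed disks of radius
$2t^{1/N}$.
\end{proof}

Let $\hh$ be a sequence as in Section~\ref{fund}; maps of degree one are
allowed. Given $N\ge1$ and $\rho\in(0,1)$, consider the following
conditions.
\begin{itemize}
\item[(a)] If $m\le n$ and $d(w,J_n)\le\rho$, then $H_{m,n}$ has degree at
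most $N$ on each component of $H_{m,n}^{-1}(B(w,\rho))$.
\item[(b)] There are balls $D_m$ of radius $\rho$ such that
$d(H_{m,n}(D_m),J_n)>2\rho$ whenever $m\le n$.
\end{itemize}

\begin{lem}\label{pull}
Assume (a) and (b). There are constants $0<\tau<\eta<\min(\rho,1/L)$,
depending only on $L,N,\rho$, with the following property. Put
\[
R_n(z)=\max\{r\le1\mid H_n(B(z,r))\subset B(z_n,\eta)\}.
\]
If $d(z_n,J_n)\le\rho$, and $E$ is a connected set with $z\in E$ and
$H_n(E)\subset B(z_n,\tau)$, then $E\subset B(z,R_n(z)/2)$.
\end{lem}

\begin{proof}
Choose $\eta<\min(\rho,1/L)$ with $8N\cot(\rho/2)(\eta/\rho)^{1/N}<1/L$,
and put $\tau=\eta(80N)^{-N}$. Let $V$ be the component of
$H_n^{-1}(B(z_n,\eta))$ containing $z$, so that $E\subset V$.

For $m\le n$, the set $H_m(V)$ lies in a component $W$ of
$H_{m,n}^{-1}(B(z_n,\rho))$. By (b), $W$ misses $D_m$, so after a rotation
$W\subset\{|\zeta|<\cot(\rho/2)\}$. Apply Lemma~\ref{proper} to $H_{m,n}$
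on $W$, with $\varphi(\zeta)=\zeta\tan(\rho/2)$. By (a) and (\ref{tan}),
the spherical diameter of $H_m(V)$ is at most
$8N\cot(\rho/2)(\eta/\rho)^{1/N}$. Hence
\[
H_m(V)\subset B(z_m,1/L)\qquad(0\le m\le n).
\]
A Jordan curve in $V$ therefore bounds a domain $U\subset B(z,1/L)$, and
$H_n(\overline U)\subset B(z_n,1/L)$ by Lemma~\ref{fill}. The maximum
principle improves this to $H_n(\overline U)\subset B(z_n,\eta)$, so
$U\subset V$. Thus $V$ is simply connected.

Rotate so that $z=0$, and put $R=R_n(z)$. The Euclidean distance from $0$
to $\partial V$ is $\tan(R/2)\le R$. Let $\varphi:V\to\DD$ be a Riemann
map with $\varphi(0)=0$. Lemma~\ref{proper}, applied to $H_n$ on $V$,
gives $|\varphi|\le4N(\tau/\eta)^{1/N}=1/20$ on $E$. By Koebe's
one-quarter and growth theorems, each $\zeta\in E$ satisfies
\[
d(0,\zeta)\le2|\zeta|\le2\cdot4R\cdot\frac{1/20}{(19/20)^2}<\frac R2 .
\qedhere
\]
\end{proof}

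\subsection{Proofs of results on fibered rational maps}\label{prf}

The charts are conformal and uniformly bi-Lipschitz, so we may work with
the associated sequences and the spherical metric.

\medskip
\noindent{\bf Proof of Theorem~\ref{up}.}
Lemma~\ref{three} gives the bound on the diameter. By
Proposition~\ref{ring}, no annulus of modulus at least $C$ separates
$J_x$.

Next, use a local parameterization by charts to identify the fibers near
$Y_x$ with $\CCI$. Let $A$ be an annulus of modulus at least $C$ disjoint
from $\hat J_x$, and take $K$ and $U$ from Proposition~\ref{ring}. Since
$K$ is compact and $\tilde J(f)$ is closed, $K$ misses $J_{x'}$ for all
$x'$ in an open neighborhood $O$ of $x$. Hence so does $U$. The open set
$O\times U$ thus misses $\bigcup_{x'}J_{x'}$, and so it misses
$\tilde J(f)$. Therefore $A$ does not separate $\hat J_x$.

For the dimension, let $a\in J_x$ and $0<s<\delta$, and put
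$\lambda=e^{-C}/8$. The annulus $\{4\lambda s<d(a,\cdot)<s/2\}$ has
modulus at least $C$ by (\ref{tan}), and $J_x$ meets both components of
its complement. So it contains a point $b\in J_x$. The closed balls of
radius $\lambda s$ about $a$ and $b$ lie in $B(a,s)$ and are more than
$2\lambda s$ apart. Iterating, we obtain $2^n$ balls of radius
$\lambda^ns$ at stage $n$, centered on $J_x$ and more than $2\lambda^ns$
apart. Give each the mass $2^{-n}$. The limiting probability measure on
$J_x$ gives mass at most $2^{-n}$ to any set of diameter at most
$2\lambda^ns$. By the mass distribution principle,
$\dim_HJ_x\ge\log2/\log(1/\lambda)$. This proves statement 1.

Statement 2 is Lemma~\ref{super} with $E=\hat J_x$ and
$h=f_x^n:Y_x\to Y_x$. Finally, if $g$ is open, then $f$ is open by
Hurwitz's theorem. In that case $f(\tilde F(f))$ is an open set missing
every $J_x$, so it lies in $\tilde F(f)$.
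\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{por}.}
Cover the compact set $\tilde J(f)$ by finitely many neighborhoods as in
Definition~\ref{sh}. Every ball of a sufficiently small fixed radius
centered on $\tilde J(f)$ lies in one of them. This gives (a) for some $N$
and all small $\rho$. By (C1), the sets $f_x^n(D_x)$ stay a definite
distance from $\tilde J(f)$, which gives (b) for all small $\rho$. So we
may fix $N$ and $\rho$ independently of $x$. Take $\eta$ and $\tau$ from
Lemma~\ref{pull}, and fix an integer $p>\pi/\tau$.

Let $y\in J_0$ and $0<r\le\pi$, and put $s=\eta r/8^{p+1}$. We have
$R_0(y)=\eta>s$, and $\inf_nR_n(y)=0$ by (N). Also
$R_{n+1}(y)\ge R_n(y)/(2L)$, by (\ref{schwarz}) with $r'=L\eta$. So the
first $n$ with $R_n(y)\le s$ satisfies
\[
s/(2L)\le R_n(y)\le s .
\]
Fix this $n$ and write $R=R_n$.

Follow a shortest geodesic from $y_n\in J_n$ towards the center of $D_n$,
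and stop at the first point $w$ with $d(w,J_n)=\rho$. Such a point exists
by (b), and the whole arc up to $w$ is within distance $\rho$ of $J_n$.
Divide the arc into $p$ pieces of length less than $\tau$, and lift it
under the branched covering $H_n$ to a path starting at $y$. Let
$y=y^{(0)},\dots,y^{(p)}$ be the lifted division points.

Let $z,z'$ be consecutive division points, in either order. By
Lemma~\ref{pull}, $d(z,z')<R(z)/2$. Hence
\[
H_n(B(z',R(z)/2))\subset B(H_n(z),\eta)\subset B(H_n(z'),2\eta),
\]
and (\ref{schwarz}) with $t=1/4$ gives $R(z')\ge R(z)/8$. It follows that
\[
8^{-j}s/(2L)\le R(y^{(j)})\le8^js\qquad(0\le j\le p).
\]
The ball $B(y^{(p)},R(y^{(p)}))$ is mapped by $H_n$ into $B(w,\eta)$,
which misses $J_n$. So this ball misses $J_0$. It lies in $B(y,r)$,
because $\sum_{j=0}^pR(y^{(j)})<8^{p+1}s<r$. Its radius is at least $kr$,
where $k=\eta/(2L\cdot8^{2p+1})$. This proves porosity.

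The bound on dimension follows in the usual way. The sphere is covered by
the squares $[-1,1]^2$ in the coordinates $z$ and $1/z$. There is an
integer $q=q(k)\ge2$ such that, when any subsquare is cut into $q^2$ equal
squares, one of these misses $J_0$. (This is clear if the concentric
square of one third the size misses $J_0$. Otherwise, apply porosity at a
point of $J_0$ in that square.) Hence $J_0$ is covered by $2(q^2-1)^j$
squares of side $2q^{-j}$ for every $j$, and we may take
$c=\log(q^2-1)/\log q<2$.
\qed

\subsection{Proofs of results on rational semigroups}\label{prr}

\noindent{\bf Proof of Theorem~\ref{ups}.}
Since $\Lambda$ is compact, $\Lambda\subset\RL$ for some $L\ge2$. Write
any $h\in S$ as $h_m\circ\dots\circ h_1$ with $h_j\in\Lambda$, and let
$\hh$ be the sequence that repeats $h_1,\dots,h_m$ periodically. Each
$H_n$ is an iterate of $h$ followed by one of finitely many maps. Hence
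$J(\hh)\subset J(S)$, and $J(S)$ has at least three points by
Lemma~\ref{three}.

Let $A$ be an annulus of modulus at least $C(L)$ disjoint from $J(S)$, and
take $U$ from Proposition~\ref{ring}. The proposition applies to each of
the sequences just constructed, so every $h\in S$ sends $U$ into a ball of
radius $1$. By (N), $U\cap J(S)=\emptyset$, and $A$ does not separate
$J(S)$. The last assertion follows from Lemma~\ref{super}, since each
element of $S$ maps $\CCI\setminus J(S)$ into itself.
\qed

\begin{thebibliography}{CJY}

\bibitem[Br]{Br} R.~Br\"uck, \emph{Geometric properties of Julia sets of
the composition of polynomials of the form $z^2+c_n$}, Pacific J. Math.
{\bf 198} (2001), 347--372.

\bibitem[CJY]{CJY} L.~Carleson, P.~W.~Jones and J.-C.~Yoccoz, \emph{Julia
and John}, Bol. Soc. Brasil. Mat. {\bf 25} (1994), 1--30.

\bibitem[CSS]{CSS} M.~Comerford, R.~Stankewitz and H.~Sumi,
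\emph{Hereditarily non uniformly perfect non-autonomous Julia sets},
arXiv:1810.04229.

\bibitem[E]{E} A.~Eremenko, \emph{Julia sets are uniformly perfect},
preprint, Purdue University, 1992.

\bibitem[H]{H} A.~Hinkkanen, \emph{Julia sets of rational functions are
uniformly perfect}, Math. Proc. Cambridge Philos. Soc. {\bf 113} (1993),
543--559.

\bibitem[HM]{HM} A.~Hinkkanen and G.~J.~Martin, \emph{Julia sets of
rational semigroups}, Math. Z. {\bf 222} (1996), 161--169.

\bibitem[JV]{JV} P.~J\"arvi and M.~Vuorinen, \emph{Uniformly perfect sets
and quasiregular mappings}, J. London Math. Soc. {\bf 54} (1996),
515--529.

\bibitem[J]{J} M.~Jonsson, \emph{Ergodic properties of fibered rational
maps}, Ark. Mat. {\bf 38} (2000), 281--317.

\bibitem[Ma]{Ma} R.~Ma\~n\'e, \emph{On a theorem of Fatou}, Bol. Soc.
Brasil. Mat. {\bf 24} (1993), 1--11.

\bibitem[MR]{MR} R.~Ma\~n\'e and L.~F.~da Rocha, \emph{Julia sets are
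uniformly perfect}, Proc. Amer. Math. Soc. {\bf 116} (1992), 251--257.

\bibitem[PR]{PR} F.~Przytycki and S.~Rohde, \emph{Porosity of
Collet--Eckmann Julia sets}, Fund. Math. {\bf 155} (1998), 189--199.

\bibitem[Se]{Se} O.~Sester, \emph{Hyperbolicit\'e des polyn\^omes
fibr\'es}, Bull. Soc. Math. France {\bf 127} (1999), 393--428.

\bibitem[Si]{Si} D.~Simmons, \emph{Random iteration of rational
functions}, arXiv:1303.2705.

\bibitem[St]{St} R.~Stankewitz, \emph{Uniformly perfect sets, rational
semigroups, Kleinian groups and IFS's}, Proc. Amer. Math. Soc. {\bf 128}
(2000), 2569--2575.

\bibitem[Su]{Su} T.~Sugawa, \emph{An explicit bound for uniform
perfectness of the Julia sets of rational maps}, Math. Z. {\bf 238}
(2001), 317--333.

\bibitem[S1]{S1} H.~Sumi, \emph{Dynamics of sub-hyperbolic and
semi-hyperbolic rational semigroups and skew products}, Ergodic Theory
Dynam. Systems {\bf 21} (2001), 563--603.

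\bibitem[S2]{S2} H.~Sumi, \emph{Semi-hyperbolic fibered rational maps and
rational semigroups}, Ergodic Theory Dynam. Systems {\bf 26} (2006),
893--922; arXiv:math/0509719. Erratum (not consulted here): ibid.
{\bf 28} (2008), 1043.

\bibitem[Y]{Y} Y.~Yin, \emph{Geometry and dimension of Julia sets}, in The
Mandelbrot Set, Theme and Variations, London Math. Soc. Lecture Note Ser.
{\bf 274}, Cambridge Univ. Press, 2000, 281--287.

\end{thebibliography}
\end{document}
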